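\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\a{\alpha}
\def\l{\lambda}
\def\ka{\kappa}
\def\E{{\mathcal E}}
\def\ev{\mathrm{ev}}
\def\hgt{\mathrm{ht}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\Proof{\noindent\emph{Proof.}\quad}
\def\qed{\hfill$\square$\medskip}

\title{\large\sc Adding $1$ to the parameter of a Hall-Littlewood polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hall-Littlewood polynomials of parameter $t$ expand on those of parameter
$t+1$ with coefficients in $\N[t]$, as conjectured by Bhattacharya, Dai, Hou
and Tong. We deduce this, with a subtraction-free formula, from Lascoux's rule
for adding $1$ to the argument. The positivity extends to products and to all
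reduced root systems. In type $A$, we determine all the positive changes of
parameter within $\N[z]$.
\end{abstract}

\section{Introduction}

When a family of polynomials depends on a parameter, one would like to pass
from one value of this parameter to another. Rogers \cite{Rogers} did so in
1895 for the polynomials now called continuous $q$-ultraspherical, and found
that every coefficient is a product. Hall-Littlewood polynomials in two
variables are a degenerate case of his. With more variables the products
disappear, and the first question about the expansion
\begin{equation}\label{DefB}
 P_\l(X;t)=\sum_\mu B_{\l\mu}(q,t)\, P_\mu(X;q)
\end{equation}
is that of its signs.

For $t=0$ one gets the Kostka-Foulkes polynomials, which belong to $\N[q]$ by
the theorem of Lascoux and Sch\"utzenberger \cite{LS}. For $q=1$ one gets the
expansion into monomials, with its many factors $1-t^m$. Alexandersson
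\cite{Alex} showed that $B_{\l\mu}(1+u,1)\in\N[u]$. Bhattacharya, Dai, Hou and
Tong extended this to $B_{\l\mu}(n+u,n)$, $n\in\N$, and conjectured
\cite[Conj.~1.2]{BDHT} that, for all partitions $\l,\mu$,
\begin{equation}\label{Conj}
 B_{\l\mu}(t+1,t)\in\N[t]\, .
\end{equation}
They checked (\ref{Conj}) up to size $26$, and proved it when $\l$ is a hook,
when $\l$ has two columns, and for a few other families. The single column
case is the subject of \cite{Column}.

We prove (\ref{Conj}) in general, with one more indeterminate, in
Theorem~\ref{th:Main}. Products are treated in Theorem~\ref{th:Products},
and the other root systems in Theorem~\ref{th:Roots}. As a consequence we list,
in Theorem~\ref{th:Class}, all the pairs $f,g\in\N[z]$ for which the matrix
$B(f,g)$ has its entries in $\N[z]$.

The tool is Lascoux's description \cite{Lascoux} of $Q'_\l(X+1)$. Applied to a
partition with a very long first row, it shows that $P_\l$ becomes positive
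after division by $\prod_{i<j}(1-tx_j/x_i)$. The kernel which extracts the
coefficients in (\ref{DefB}) contains this denominator with a positive
cofactor when $q=1+t$, because
$$ \frac{1-z}{1-(1+t)z}=\frac1{1-tz}\,\left(1+\frac{tz^2}{1-(1+t)z}\right) . $$

\medskip
Our conventions are those of \cite{Mac} and \cite{Lascoux}. The partition
conjugate to $\l$ is $\l^\sim$, and $m_c(\l)$ is the multiplicity of the part
$c$. Arguments of symmetric functions belong to a $\l$-ring in which $1,t,q$
and the $x_i$ are letters\footnote{A substitution like $q=1+t$ is always made
in the coefficients, once all arguments have been expanded.}, so that on power
sums
$$ p_k(X+1)=p_kX+1\ ,\qquad p_k\bigl(X(1-t)\bigr)=(1-t^k)\,p_kX\, . $$
We write $S_k$ for the complete functions, and $\sigma_1X=\sum_k S_kX$. The
scalar product for which the Schur functions in $Y$ are orthonormal satisfies
\begin{equation}\label{Adjoint}
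 \bigl(fY,\,\sigma_1(XY)\bigr)=fX\ ,\qquad
 \bigl(\sigma_1(zY)\,fY,\ gY\bigr)=\bigl(fY,\ g(Y+z)\bigr)\, ,
\end{equation}
$z$ being any letter.

\section{Two Parameters}

Let $X_n=x_1+\cdots+x_n$ and
$$ \Omega_t=\prod_{1\le i<j\le n}\frac{1-x_j/x_i}{1-tx_j/x_i}\, . $$
All such fractions are expanded as power series in
$x_2/x_1,\ldots,x_n/x_{n-1}$, and $[x^v]$ takes the coefficient of $x^v$. For
$v\in\Z^n$, the \emph{modified Hall-Littlewood polynomial} is
\cite[III, (2.15)]{Mac}, \cite[\S2]{Lascoux}
\begin{equation}\label{DefQ}
 Q'_v(Y;t)=[x^v]\ \sigma_1(X_nY)\,\Omega_t\, .
\end{equation}
The $Q'_\l$ indexed by partitions form a basis of the ring of symmetric
functions, and the $P_\l$ form the adjoint basis. We omit the parameter when it
is $t$.

Take (\ref{DefQ}) with the parameter $q$, and use (\ref{Adjoint}). For any
symmetric function $f$ and any partition $\mu$ of length $\le n$, the
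coefficient of $P_\mu(X;q)$ in $f$ is seen to be
\begin{equation}\label{Extract}
 \bigl(fY,\ Q'_\mu(Y;q)\bigr)=[x^\mu]\ f(X_n)\,\Omega_q\, .
\end{equation}

Lascoux's rule \cite[Th.~3.1]{Lascoux} reads\footnote{The same products of
$t$-binomials count the subgroups of a given type in a finite abelian
$p$-group, see \cite{Butler}. Related evaluations, for indices in $\Z^n$, have
been given by Van Peski \cite{VanPeski}.}
\begin{equation}\label{Add1}
 Q'_\nu(Y+1)=\sum_{\l\subseteq\nu} Q'_\l Y\
 \prod_{c\ge1} t^{\binom{\beta_c}{2}}\qb{\beta_c+m_c(\l)}{\beta_c}\ ,
 \qquad \beta_c=\nu^\sim_c-\l^\sim_c\, ,
\end{equation}
the brackets being Gaussian polynomials in $t$.

\section{Adding $1$ to the Argument}

The expansion of $P_\l(X+1)$ is not positive, in contrast with (\ref{Add1}).
One restores positivity by multiplying it by
$\sigma_1(tX)=\prod_{x\in X}(1-tx)^{-1}$.

Given two partitions $\l,\ka$, put $d_c=\ka^\sim_c+1-\l^\sim_c$ for $c\geq1$.
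These numbers are all non negative if and only if $\ka_j\ge\l_{j+1}$ for all
$j$. In that case we write $\l\to\ka$, and define
\begin{equation}\label{Defw}
 w(\l,\ka)=\prod_{c\ge1} t^{\binom{d_c}{2}}\qb{d_c+m_c(\l)}{d_c}\ \in\N[t]\, .
\end{equation}
The factors with $c>\max(\l_1,\ka_1)$ are equal to $1$.

\begin{theorem}\label{th:Add}
For any partition $\l$,
$$ \sigma_1(tX)\,P_\l(X+1)=\sum_{\ka:\ \l\to\ka} w(\l,\ka)\,P_\ka X\, . $$
\end{theorem}

For example, $P_{21}(X+1)=P_1+P_2+(1-t^2)P_{11}+P_{21}$, and its product by
$\sigma_1(tX)$ begins with
$$ P_1+(1+t)P_2+(1+t)P_{11}+t(1+t)P_3+(1+t)^2P_{21}+t(1+t+t^2)P_{111}+\cdots $$

\noindent\emph{Proof of the theorem.}\quad
Let $\ka$ be any partition. By two applications of (\ref{Adjoint}), the
coefficient of $P_\ka$ in the left-hand side is
\begin{equation}\label{Coeff}
 \bigl(\sigma_1(tY)\,P_\l(Y+1),\ Q'_\ka Y\bigr)
 =\bigl(P_\l Y,\ \sigma_1Y\ Q'_\ka(Y+t)\bigr)\, .
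\end{equation}
We thus need the coefficient of $Q'_\l Y$ in $\sigma_1Y\,Q'_\ka(Y+t)$.

Choose an integer $N\ge\max(|\l|,\ka_1)$, and write (\ref{DefQ}) for the
partition $\nu=[N,\ka]$, with variables $x_0,x_1,\ldots,x_n$. The factors
containing $x_0$ are
$$ \sigma_1(x_0Y)\prod_{j=1}^n\frac{1-x_j/x_0}{1-tx_j/x_0}
 =\sigma_1(x_0Y)\ \sigma_1\bigl(-X_n(1-t)/x_0\bigr)\, . $$
This gives the recursion of Jing \cite{Jing},
$$ Q'_\nu Y=[x_0^N]\ \sigma_1(x_0Y)\ Q'_\ka\bigl(Y-(1-t)/x_0\bigr)
 =\sum_{k\ge0}S_{N+k}Y\ g_kY\, , $$
where the $g_k$, finite in number, are defined by
$Q'_\ka\bigl(Y-(1-t)z\bigr)=\sum_k z^k g_kY$.

Now change $Y$ into $Y+1$. Each $S_{N+k}(Y+1)=S_0Y+\cdots+S_{N+k}Y$ agrees
with $\sigma_1Y$ in degrees $\le N$. Therefore, up to terms of degree $>N$ in
$Y$,
$$ Q'_\nu(Y+1)\equiv\sigma_1Y\,\sum_k g_k(Y+1)
 =\sigma_1Y\ Q'_\ka\bigl(Y+1-(1-t)\bigr)=\sigma_1Y\ Q'_\ka(Y+t)\, . $$
Since $|\l|\le N$, the scalar product (\ref{Coeff}) is the coefficient of
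$Q'_\l Y$ in $Q'_\nu(Y+1)$, which is given by (\ref{Add1}). The inclusion
$\l\subseteq\nu$ is equivalent to $\l\to\ka$. Moreover $\beta_c=d_c$ for
$c\le N$, and the columns $c>N$ contribute $1$ to both (\ref{Add1}) and
(\ref{Defw}). \qed

To iterate, call \emph{staircase} of base $\l$ and height $n$ a chain of
partitions
$$ \E:\quad \l=\l^0\to\l^1\to\cdots\to\l^n=0\, . $$
It is a Gelfand-Tsetlin pattern in which only one of the two interlacing
inequalities is required, the rows being still partitions. Its \emph{weight}
and its \emph{evaluation} are
$$ w(\E)=\prod_{i=1}^n w(\l^{i-1},\l^i)\ ,\qquad
 \ev(\E)=\bigl[\,|\l^0|-|\l^1|,\ \ldots,\ |\l^{n-1}|-|\l^n|\,\bigr]\in\Z^n\, . $$
The evaluation may have negative components. It fixes the sizes of the $\l^i$,
so that it is shared by only finitely many staircases.

\begin{corollary}\label{co:Stair}
For any partition $\l$,
\begin{equation}\label{DefG}
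 G_\l(t):=\frac{P_\l(X_n;t)}{\prod_{i<j}(1-tx_j/x_i)}
 =\sum_\E w(\E)\,x^{\ev(\E)}\, ,
\end{equation}
sum over all staircases of base $\l$ and height $n$. In particular, the
coefficients of $G_\l(t)$ belong to $\N[t]$.
\end{corollary}

\Proof This is clear for $n=0$. Take $X=(x_2+\cdots+x_n)/x_1$ in
Theorem~\ref{th:Add}. By homogeneity,
$$ \frac{P_\l(x_1+\cdots+x_n)}{\prod_{j>1}(1-tx_j/x_1)}
 =\sum_{\ka:\ \l\to\ka} w(\l,\ka)\,x_1^{|\l|-|\ka|}\,P_\ka(x_2+\cdots+x_n)\, . $$
Divide by $\prod_{2\le i<j}(1-tx_j/x_i)$, and use induction on $n$. \qed

\section{Parameter $1+t$}

Let $q=1+t+u$, with $u$ an indeterminate. Multiplying by $1-qz$, one checks
that
\begin{equation}\label{Gamma}
 \frac{(1-z)(1-tz)}{1-qz}=1+uz+\frac{(t+u)(1+u)\,z^2}{1-qz}
 =\sum_{k\ge0}\gamma_kz^k\, ,
\end{equation}
with
$$ \gamma_0=1\ ,\quad \gamma_1=u\ ,\quad
 \gamma_k=(t+u)(1+u)(1+t+u)^{k-2}\quad (k\ge2)\, . $$
Denote by $\epsilon_1,\ldots,\epsilon_n$ the canonical basis of $\Z^n$.

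\begin{theorem}\label{th:Main}
For any partitions $\l,\mu$ of length $\le n$,
\begin{equation}\label{Formula}
 B_{\l\mu}(1+t+u,\,t)=\sum_{\E,\,k}\ w(\E)\prod_{i<j}\gamma_{k_{ij}}\, ,
\end{equation}
sum over all staircases $\E$ of base $\l$ and height $n$, and all families
$k=(k_{ij})_{1\le i<j\le n}$ of non negative integers, such that
$$ \ev(\E)=\mu+\sum_{i<j}k_{ij}(\epsilon_i-\epsilon_j)\, . $$
Therefore $B_{\l\mu}(1+t+u,t)\in\N[t,u]$, and conjecture {\rm(\ref{Conj})} is
true.
\end{theorem}

\Proof According to (\ref{Extract}), $B_{\l\mu}(q,t)$ is the coefficient of
$x^\mu$ in
$$ P_\l(X_n;t)\,\Omega_q
 =G_\l(t)\ \prod_{i<j}\frac{(1-x_j/x_i)(1-tx_j/x_i)}{1-qx_j/x_i}\, . $$
Expanding $G_\l(t)$ by (\ref{DefG}), and each of the other factors by
(\ref{Gamma}), one obtains (\ref{Formula}). The sum is finite, because the
first $i$ components of $\ev(\E)$ add up to $|\l|-|\l^i|$, which forces
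$k_{ij}\le|\l|$. Each term belongs to $\N[t,u]$, and $u=0$ gives (\ref{Conj}).
\qed

For example, let $\l=[22]$, $\mu=[1111]$, $u=0$. Then $\gamma_1=0$,
$\gamma_2=t$, and only $k_{23}$ can differ from $0$. The terms of
(\ref{Formula}) are
$$ \begin{array}{lccc}
 \E & \ev(\E) & w(\E) & \prod\gamma_{k_{ij}}\\[3pt]
 22\to21\to2\to1\to0  & [1,1,1,1]  & 1+t & 1\\
 22\to21\to11\to1\to0 & [1,1,1,1]  & 1+t & 1\\
 22\to3\to2\to1\to0   & [1,1,1,1]  & t   & 1\\
 22\to3\to11\to1\to0  & [1,1,1,1]  & t^2 & 1\\
 22\to3\to0\to1\to0   & [1,3,-1,1] & t^2 & t
\end{array} $$
and their sum is $2+3t+t^2+t^3$. In terms of Schur functions, one has
$P_{22}=S_{22}-tS_{211}+t^3S_{1111}$, so that
\begin{equation}\label{Ex22}
 B_{22,1111}(q,t)=q^2+q^4-t(q+q^2+q^3)+t^3\, ,
\end{equation}
which does take this value for $q=1+t$.

When several polynomials are multiplied, their parameters add up.

\begin{theorem}\label{th:Products}
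Let $\l^{(1)},\ldots,\l^{(r)}$ be partitions, and let
$q=1+t_1+\cdots+t_r+u$. Then the product
$P_{\l^{(1)}}(X;t_1)\cdots P_{\l^{(r)}}(X;t_r)$ expands on the $P_\mu(X;q)$
with coefficients in $\N[t_1,\ldots,t_r,u]$.
\end{theorem}

\Proof Put $q_0=1$ and $q_a=q_{a-1}+t_a$. The series
$$ \Gamma(z)=\frac{(1-z)(1-t_1z)\cdots(1-t_rz)}{1-qz}
 =\frac{1-q_rz}{1-qz}\ \prod_{a=1}^r\frac{(1-q_{a-1}z)(1-t_az)}{1-q_az} $$
can be rewritten
\begin{equation}\label{Telescope}
 \Gamma(z)=\left(1+\frac{uz}{1-qz}\right)
 \prod_{a=1}^r\left(1+\frac{q_{a-1}t_a\,z^2}{1-q_az}\right) ,
\end{equation}
and thus has coefficients in $\N[t_1,\ldots,t_r,u]$. By (\ref{Extract}), the
coefficient of $P_\mu(X;q)$ in the product is
\begin{equation}\label{ProdCoeff}
 [x^\mu]\ G_{\l^{(1)}}(t_1)\cdots G_{\l^{(r)}}(t_r)\
 \prod_{i<j}\Gamma(x_j/x_i)\, ,
\end{equation}
and Corollary \ref{co:Stair} applies to each $G_{\l^{(a)}}(t_a)$. \qed

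\section{Root Systems}

Consider now a reduced finite root system, with weight lattice $L$ and Weyl
group $W$. Let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots
and coroots, and let $\hgt(v)=\langle v,\rho^\vee\rangle$ be the \emph{height}
of $v\in L$. For a dominant weight $\l$, whose stabilizer has Poincar\'e
polynomial $W_\l(t)$, one sets
$$ P_\l(t)=\frac1{W_\l(t)}\sum_{w\in W}
 w\left(x^\l\prod_{\a>0}\frac{1-tx^{-\a}}{1-x^{-\a}}\right) . $$
These elements form a $\Z[t]$-basis of the invariants of $W$, and $P_\l(t)$
involves only weights of height $\le\hgt(\l)$. The $\chi_\l=P_\l(0)$ are the
Weyl characters.

\begin{theorem}\label{th:Roots}
Let $\l^{(1)},\ldots,\l^{(r)}$ be dominant weights, and let
$q=1+t_1+\cdots+t_r+u$. Then $P_{\l^{(1)}}(t_1)\cdots P_{\l^{(r)}}(t_r)$
expands on the $P_\mu(q)$ with coefficients in $\N[t_1,\ldots,t_r,u]$. In
particular, {\rm(\ref{Conj})} holds for every reduced root system.
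\end{theorem}

Formula (\ref{Add1}) is adjoint to a positive rule for multiplying $P_\l$ by a
complete function $S_N$, and we have used it with $N$ large. In general we
multiply by $\chi_{N\rho}$ instead. Having no closed formula for this product,
we rely on three known results. The first two are expounded in
\cite{NelsenRam}.

\medskip
(a) (Kato \cite{Kato}.) Let
$\Omega_t=\prod_{\a>0}(1-x^{-\a})(1-tx^{-\a})^{-1}$, expanded in powers of the
$x^{-\a}$. The coefficient of $P_\mu(t)$ in $\chi_\eta$ is
$[x^\mu]\,\chi_\eta\,\Omega_t$. By linearity, the coefficient of $P_\mu(t)$ in
any invariant $f$ is $[x^\mu]\,f\,\Omega_t$.

\medskip
(b) (Satake, Macdonald; Lusztig \cite{Lusztig}, Kato \cite{Kato}.) Let $p=1/t$.
In the Hecke algebra of the extended affine Weyl group $W\ltimes L$ over
$\Z[p^{\pm1/2}]$, let $T_y$ be the standard basis, with $(T_s+1)(T_s-p)=0$ for
simple reflections, and let $C'_y$ be the Kazhdan-Lusztig basis. Let $M_\l$ be
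the sum of the $T_y$ over the double coset $W\l W$, and $n_\l$ the longest
element of this coset. The span of the $M_\l$ is an algebra for the product
$a*b=ab/\sum_{w\in W}p^{\ell(w)}$. The linear map
$M_\l\mapsto p^{\hgt(\l)}P_\l(t)$ is an isomorphism of this algebra onto that
of invariants, and it sends $C'_{n_\eta}$ to $\chi_\eta$, up to a power of
$p^{1/2}$.

\medskip
(c) (Dyer and Lehrer \cite{DyerLehrer} for finite Weyl groups; for arbitrary
Coxeter groups see Gobet \cite{Gobet}, who relies on \cite{EW}.) Every product
$C'_wT_y$ has coefficients in $\N[p^{\pm1/2}]$ in the standard basis. This
remains true for $W\ltimes L$, since for $\pi$ of length $0$ one has
$C'_{\pi w}=T_\pi C'_w$, and multiplication by $T_\pi$ on either side permutes
the standard basis.

\begin{proposition}\label{pr:G}
For any dominant weight $\l$, the coefficients of the series
$G_\l(t)=P_\l(t)\prod_{\a>0}(1-tx^{-\a})^{-1}$ belong to $\N[t]$.
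\end{proposition}

\Proof We first record a standard consequence of (b) and (c): for $\eta$
dominant,
\begin{equation}\label{ChiP}
 \chi_\eta\,P_\l(t)\ \in\ \sum_\nu\N[t]\,P_\nu(t)\, .
\end{equation}
Indeed, $M_\l=\bigl(\sum_{w\in W}T_w\bigr)\bigl(\sum_yT_y\bigr)$, where $y$
runs over the shortest elements of the cosets $Wy$ contained in $W\l W$. Since
$C'_{n_\eta}T_w=p^{\ell(w)}C'_{n_\eta}$ for $w\in W$, one has
$$ C'_{n_\eta}*M_\l=\sum_y C'_{n_\eta}T_y\, . $$
By (c), this element has coefficients in $\N[p^{\pm1/2}]$ in the standard
basis. The $M_\nu$ having disjoint supports, the same holds in the basis
$M_\nu$. By (b), the coefficients of $\chi_\eta P_\l(t)$ belong to
$\N[t^{\pm1/2}]$. They also belong to $\Z[t]$, and (\ref{ChiP}) follows.

Now let $v\in L$ and $\eta=N\rho$, with $N\in\N$ so large that $\eta+v$ is
dominant and $N\ge\hgt(\l-v)$. By (a) and Weyl's formula, the coefficient of
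$P_{\eta+v}(t)$ in $\chi_\eta P_\l(t)$ is
\begin{multline*}
 [x^{\eta+v}]\ \sum_{w\in W}(-1)^{\ell(w)}x^{w(\eta+\rho)-\rho}\ G_\l(t)\\
 =\sum_{w\in W}(-1)^{\ell(w)}\
 \bigl[x^{v+(N+1)(\rho-w\rho)}\bigr]\ G_\l(t)\, .
\end{multline*}
For $w\ne1$, $\rho-w\rho$ is a non empty sum of positive roots. The weight
$v+(N+1)(\rho-w\rho)$ then has height $>\hgt(\l)$, and does not occur in
$G_\l(t)$. The sum reduces to $[x^v]\,G_\l(t)$, which therefore belongs to
$\N[t]$ by (\ref{ChiP}). \qed

\noindent\emph{Proof of the theorem.}\quad
By (a), taken with the parameter $q$, the coefficient of $P_\mu(q)$ is given by
(\ref{ProdCoeff}), the last product being replaced by
$\prod_{\a>0}\Gamma(x^{-\a})$. All the factors are positive, by
(\ref{Telescope}) and Proposition~\ref{pr:G}. \qed

For example, in type $G_2$, let $\theta$ be the highest root and $\varphi$ the
highest short root. From $\chi_\varphi=P_\varphi+t^3P_0$ and
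$\chi_\theta=P_\theta+t^2P_\varphi+(t+t^5)P_0$, one gets
$$ P_\theta(t)=P_\theta(1+t)+(1+2t)\,P_\varphi(1+t)
 +(2+5t+9t^2+7t^3+2t^4)\,P_0\, . $$

\section{Other Parameters}

We return to symmetric functions. Let $f,g\in\N[z]$. Say that the change of
parameter from $g$ to $f$ is \emph{positive} if $B_{\l\mu}(f,g)\in\N[z]$ for
all partitions $\l,\mu$.

\begin{theorem}\label{th:Class}
The change from $g$ to $f$ is positive if and only if one of the following
conditions holds:
$$ g=0\ ;\qquad g=f\ ;\qquad f-g\in\N[z]\ \text{ and }\ f(0)\ge1\, . $$
\end{theorem}

\Proof The case $g=0$ is the theorem of \cite{LS}, and for $g=f$ the matrix is
the identity. Assume the third condition. If $g(0)=0$, then $u=f-g-1$ belongs
to $\N[z]$, and Theorem~\ref{th:Main} applies.

If $g(0)\ge1$, it suffices to know that $B_{\l\mu}(q,t)\in\N[t-1,q-t]$. This
comes from the raising operator argument of \cite{Alex} and \cite{BDHT}, which
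we recall. Since $\frac{1-tz}{1-qz}=1+\frac{(q-t)z}{1-qz}$, the series
$\Omega_q/\Omega_t$ has coefficients in $\N[t-1,q-t]$. By (\ref{DefQ}),
$Q'_\mu(Y;q)$ is thus a combination of the $Q'_v(Y;t)$, $v\in\Z^n$, with such
coefficients, finitely many terms being different from $0$. For $a<b$ and
$m=\lfloor(b-a)/2\rfloor$, one has (\cite[III.2, Ex.~2]{Mac}, as corrected in
\cite[\S7]{Lascoux})
$$ Q'_{\ldots,a,b,\ldots}=t\,Q'_{\ldots,b,a,\ldots}
 +\sum_{i=1}^m c_i\,Q'_{\ldots,b-i,a+i,\ldots}\, , $$
where $c_i=t^{i+1}-t^{i-1}$, except that $c_m=t^m-t^{m-1}$ if $b-a=2m$. These
coefficients belong to $\N[t-1]$. Each step increases the index
lexicographically and keeps its components within the same bounds, so that the
reordering terminates. A weakly decreasing $v$ either is a partition or has
$v_n<0$, and then $Q'_v=0$. This proves the claim.

Conversely, suppose that the change is positive. One has
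$(1-t)P_n=S_n\bigl(X(1-t)\bigr)$, and therefore
$(1-t)B_{n,\mu}=Q'_\mu(1-t;q)$ for $|\mu|=n$. The factorization of
$Q'_\mu(1-x)$ \cite[\S4]{Lascoux} gives, as noted in \cite{BDHT},
\begin{equation}\label{Row}
 B_{n,1^n}(q,t)=(q-t)(q^2-t)\cdots(q^{n-1}-t)\, .
\end{equation}
The case $n=2$ shows that $f-g\in\N[z]$. There remains to exclude $f(0)=0$,
$g\ne0$, $g\ne f$. Under these hypotheses $f$ is not constant and
$\deg g\le\deg f$, so that none of the $f^i-g$, $i\ge1$, is $0$. For
$n>\deg g$, the lowest coefficient of $f^n-g$ is negative. The lowest
coefficients of $B_{n,1^n}(f,g)$ and $B_{n+1,1^{n+1}}(f,g)$ then have opposite
signs, a contradiction. \qed

The increment $1$ is also the least possible one among real numbers.

\begin{corollary}
Let $c$ be real. The polynomials $B_{\l\mu}(t+c,t)$ all have non negative
coefficients if and only if $c=0$ or $c\ge1$.
\end{corollary}

\Proof The case $c=0$ is trivial, and for $c\ge1$ one takes $u=c-1$ in
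Theorem~\ref{th:Main}. Negative values are excluded by $B_{2,11}(t+c,t)=c$. For
$0<c<1$ and $q=t+c$, the coefficient of $t$ in (\ref{Row}) is
$$ c^{\binom n2}\sum_{i=1}^{n-1}\left(\frac ic-\frac1{c^i}\right) , $$
which is negative for large $n$. \qed

\section{Note}

The authors of \cite{BDHT} also ask for weights on tableaux, adding up to
$B_{\l\mu}(q,t)$, which specialize to the charge for $t=0$ and to Macdonald's
weights $\psi_T$ \cite[III.5]{Mac} for $q=1$. They construct such weights for
hooks, and deduce (\ref{Conj}) in that case. Formula (\ref{Formula}) does not
answer this other question. Its terms reduce to tableaux when $t=u=0$, since
$w(\l,\ka)$ is then $1$ if $\l/\ka$ is a horizontal strip, and $0$ otherwise.
In general they are more numerous.

Such weights need not, however, be positive for $q=1+t$. The two standard
tableaux of shape $[22]$ have charges $4$ and $2$, and Macdonald weights
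$(1-t)^2$ and $(1-t^2)(1-t)$. One can write (\ref{Ex22}) as
$$ B_{22,1111}(q,t)=(q-t)(q^3-t)+(q^2-t^2)(1-t)\, , $$
and each term has the two required specializations. But for $q=1+t$ the second
one becomes $1+t-2t^2$. In our enumeration, the leading term $t^3$ of this
polynomial comes from a staircase of evaluation $[1,3,-1,1]$. The negative
exponents of $G_\l$ therefore cannot be discarded, although $\l$ and $\mu$ are
partitions.

\end{document}
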